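# The spin chain–Coulomb gas correspondence for every κ > 0, and its completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For irrational κ, Kytölä and Peltola map the highest weight vectors of a $U_q(\mathfrak{sl}_2)$ spin chain to solutions of the Benoit–Saint-Aubin equations. We extend this correspondence to every κ > 0 and prove that it gives a basis of all translation invariant solutions. The equations may have arbitrary orders, and no growth condition is assumed. We also determine the logarithmic solutions and the Möbius covariant solutions for every κ > 0.

## 1. Setting and results

### 1.1 The equations and the spin chain

Fix κ > 0 and positive integers $d_1,\dots,d_n$. Put
$$t=\frac4\kappa,\quad q=e^{i\pi t},\quad s_j=d_j-1,\quad S=\sum_j s_j,\quad h_d=\frac{t(d^2-1)}4-\frac{d-1}2,\quad \Delta_d=h_d-\sum_jh_{d_j}.$$
On $\mathfrak X=\{x_1<\dots<x_n\}$ the Benoit–Saint-Aubin operators are
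$$D_j=\sum_{k=1}^{d_j}\ \sum_{\substack{p_1+\dots+p_k=d_j\\ p_i\ge1}}\frac{(-t)^{d_j-k}\,(d_j-1)!^2}{\prod_{u=1}^{k-1}(p_1+\dots+p_u)(p_{u+1}+\dots+p_k)}\,L^{(j)}_{-p_1}\cdots L^{(j)}_{-p_k},$$
$$L^{(j)}_{-p}=-\sum_{i\ne j}\big((x_i-x_j)^{1-p}\partial_i+(1-p)h_{d_i}(x_i-x_j)^{-p}\big).$$
Let $P=\sum\partial_j$, $H=\sum x_j\partial_j$ and $Q=\sum(x_j^2\partial_j+2h_{d_j}x_j)$. The spaces of translation invariant solutions and of Möbius covariant solutions are
$$\mathcal T_\kappa=\{Z\in C^\infty(\mathfrak X,\mathbb C):PZ=0,\ D_jZ=0\text{ for all }j\},\qquad \mathcal M_\kappa=\{Z\in\mathcal T_\kappa:HZ=\Delta_1Z,\ QZ=0\}.$$

Write $[m]=(q^m-q^{-m})/(q-q^{-1})$, $E^{(k)}=E^k/[k]!$ and $F^{(k)}=F^k/[k]!$. The Weyl module $V_d$ has basis $e_0,\dots,e_{d-1}$, with
$$Ke_l=q^{d-1-2l}e_l,\qquad F^{(k)}e_l={l+k\brack k}e_{l+k},\qquad E^{(k)}e_l={d-1-l+k\brack k}e_{l-k}.$$
Our $e_l$ is the basis vector of [KP] divided by $[l]!$.

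Let $W=V_{d_n}\otimes\dots\otimes V_{d_1}$, with the coproduct $E\mapsto E\otimes K+1\otimes E$, $F\mapsto F\otimes1+K^{-1}\otimes F$. In the basis $e_{\mathbf l}=e_{l_n}\otimes\dots\otimes e_{l_1}$, the divided powers act by Laurent polynomials in $q$. Thus $W$ makes sense at roots of unity.

For $d\ge1$, let $W_d$ be the span of the $e_{\mathbf l}$ of weight $S-2\sum l_j=d-1$. Put
$$m_d=\dim W_d-\dim W_{d+2},\qquad C_d=W_d\Big/\sum_{k\ge1}F^{(k)}W_{d+2k}.$$
Then $m_d$ is the Clebsch–Gordan multiplicity, and $\dim C_d=m_d$ for every $q$ (see §2).

### 1.2 Previous results

The main theorem of Kytölä and Peltola [KP, Theorem 4.17] assumes that κ is irrational. To each $u\in W_d$ with $Eu=0$ it assigns a Coulomb gas integral $\mathcal F[u]\in\mathcal T_\kappa$. This function is homogeneous of degree $\Delta_d$, is Möbius covariant if $d=1$, and has asymptotics given by projections to subrepresentations. Roots of unity are covered only if their order is large compared with $S$ [KP, Remark 4.18]. The general case is posed as a problem in [KP, §6]. Neither injectivity nor surjectivity is asserted.

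**Second order equations (all $d_j=2$).** Flores and Kleban [FK] proved that, for even $n$ and κ < 8, the Möbius covariant solutions with a power-law bound have Catalan dimension. See also [FLPW] for Coulomb gas formulas in this range.

The strongest results I know are those of Chen, Huang and Wu [CHW], which build on [HW] and need no growth condition. They prove $\dim\mathcal T_\kappa=\binom n{\lfloor n/2\rfloor}$ for all κ. They decompose $\mathcal T_\kappa$ under $H$ when the exponents $\Delta_d$ are distinct, and they obtain the Catalan dimension of $\mathcal M_\kappa$ for even $n$ and κ ≤ 8.

**Arbitrary orders.** For irrational κ, Peltola [Pe] constructs solutions with prescribed asymptotics. Their linear independence is proved there in a special case and announced in general. Explicit independent families are known at κ = 2 [KLPR] and κ = 4 [LPR].

### 1.3 New results

Let $v\in W_\delta$ with $\delta\ge1$. Keep its coordinates fixed and let $t$ vary near $t_0=4/\kappa$. For irrational $t$ there is a unique decomposition
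$$v=\sum_{k\ge0}F^{(k)}u_k,\qquad u_k\in W_{\delta+2k},\quad Eu_k=0.\tag{1}$$
The $u_k$ are rational in $q$ and may have poles at $t_0$.

Call δ **resonant** if $\kappa=4p$ for an integer $p>\delta$. For $0\le k<d$ put
$$c_{d,k}(t)=\prod_{m=1}^k\frac{2\pi i\,\Gamma(mt)}{\Gamma(t)\,\Gamma((d-m)t)},$$
which is holomorphic and nonzero for $\operatorname{Re}t>0$. Define
$$\Phi[v]=\lim_{t\to t_0}\Phi_t[v],\qquad \Phi_t[v]=\begin{cases}\mathcal F[u_0]&\text{if δ is not resonant,}\\ \mathcal F[u_0]+c_{2p-\delta,\,p-\delta}(t)\,\mathcal F[u_{p-\delta}]&\text{if δ is resonant.}\end{cases}$$
If κ is irrational and $Ev=0$, then $\Phi[v]=\mathcal F[v]$.

**Theorem 1.** Let κ > 0 and $d_1,\dots,d_n$ be arbitrary.

**(a) Existence.** The limit $\Phi[v]$ exists and lies in $\mathcal T_\kappa$. If $\kappa<4(\delta+1)$, in particular if κ < 8, it is the absolutely convergent Coulomb gas integral of $v$ with anchor point $-i\infty$.

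**(b) Scaling.** If δ is not resonant, then Φ factors through $C_\delta$ and $H\Phi[v]=\Delta_\delta\Phi[v]$. If δ is resonant, there is a constant $\beta=\beta(p,\delta)\neq0$ such that
$$(H-\Delta_\delta)\Phi[v]=\beta\,\Phi[E^{(p-\delta)}v].$$

**(c) Completeness.** For each $d$, choose $z_{d,1},\dots,z_{d,m_d}\in W_d$ representing a basis of $C_d$. Then the functions $\Phi[z_{d,i}]$ form a basis of $\mathcal T_\kappa$. In particular:

- $\dim\mathcal T_\kappa=\sum_dm_d$ for every κ > 0;
- $\Phi:\bigoplus_dC_d\to\mathcal T_\kappa$ is an isomorphism for $\kappa\notin\{8,12,16,\dots\}$;
- $\mathcal F:\ker E\to\mathcal T_\kappa$ is an isomorphism for irrational κ.

**(d) Asymptotics.** Let $e$ be a dimension in the Clebsch–Gordan series of $V_{d_{j+1}}\otimes V_{d_j}$. Let $N_e$ be the submodule of this product generated by the vectors of weight at least $e-1$. Then $N_e/N_{e+2}\cong V_e$. Choose $z$ of weight $e-1$ mapping to $e_0$.

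Let $v\in W_\delta$ lie in $\cdots\otimes N_e\otimes\cdots$, with image $\hat v$ in $\cdots\otimes V_e\otimes\cdots$. If $\kappa<4(e+1)$, then $B=\Phi[z](0,1)$ is nonzero and
$$\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{h_{d_j}+h_{d_{j+1}}-h_e}\,\Phi[v](x)=B\,\Phi[\hat v](\dots,x_{j-1},\xi,x_{j+2},\dots).$$
The same holds for larger κ if $e$ is not resonant and $v$ also lies in the generalized eigenspace of the Casimir operator of the two factors, for its eigenvalue on $V_e$.

**(e) Growth.** For $n\ge2$, every $Z\in\mathcal T_\kappa$ satisfies $|Z(x)|\le C\max(x_n-x_1,1/r)^N$ for some $C,N$, where $r=\min_j(x_{j+1}-x_j)$.

**Theorem 2.** The Möbius covariant solutions are as follows.

1. If $S$ is even and $\kappa\notin\{8,12,16,\dots\}$, then $\Phi:C_1\to\mathcal M_\kappa$ is an isomorphism.
2. If $S$ is even and $\kappa\in\{8,12,16,\dots\}$, then Φ is an isomorphism onto $\mathcal M_\kappa$ from
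$$\mathrm{Inv}=\{v\in W_1:E^{(k)}v=0\text{ for all }k\ge1\}.$$
If all $d_j\le\kappa/4$, this space has dimension $m_1$.
3. If $S$ is odd, then $\mathcal M_\kappa=0$ unless $\kappa\in\{6,10,14,\dots\}$. For those κ put $\delta=\kappa/2-1$. Then $E$ induces a map $C_\delta\to C_{\delta+2}$, and Φ maps its kernel isomorphically onto $\mathcal M_\kappa$.

Thus $\dim\mathcal M_\kappa=m_1$ whenever $\kappa\notin\{6,8,10,\dots\}$. This set of exceptions is sharp: for $n=1$ and $d_1=\kappa/2-1\ge2$, the constants are covariant although $m_1=0$. When all $d_j=2$ and $n$ is even, the dimension is Catalan for every κ > 0.

To my knowledge, the correspondence at arbitrary roots of unity is new, and so are both classifications for arbitrary orders $d_j$. Part (d) gives no formula when $e$ is resonant.

**Method.** We insert an exponential factor with parameter λ into the integrals and follow their Wronskian as λ → 0. Such factors appear in [FMTV] for the KZ equations and in [CHW] for $d_j=2$. For $d_j=2$, the reduction to a first order system and the $\mathfrak{sl}_2$ structure of $P$ are used in [HW, CHW].

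## 2. Algebraic preliminaries

Fix $t_0>0$, and let $\mathcal O$ be the ring of germs of holomorphic functions at $t_0$. A *family* is a vector with coordinates in $\mathcal O$. The word *generically* means on a small punctured disc about $t_0$, where (1) and the isotypic decomposition of $W$ are holomorphic. Write $\Pi v=u_0$ in (1).

Let $W^{\ge d}$ be the module of families whose isotypic components of dimension less than $d$ vanish generically. We use the standard fact that tensor products of Weyl modules have Weyl filtrations over $\mathbb Z[q^{\pm1}]$ [Lu, §§27.1, 27.3], in the form
$$W^{\ge d}/W^{\ge d+2}\cong V_d(\mathcal O)^{\oplus m_d}.\tag{2}$$
It has the following consequences.

**(A1)** We have $\dim C_d=m_d$. If the $z_{d,i}$ are as in Theorem 1(c), the vectors $F^{(k)}z_{\delta+2k,i}$ form an $\mathcal O$-basis of the families in $W_\delta$.

**(A2)** For a family $z$ in $W_d$, the class of $z(t_0)$ in $C_d$ vanishes if and only if $\Pi z=(t-t_0)\Pi z'$ for some family $z'$. Indeed, by (2), the kernel of Π on families is $\sum_{k\ge1}F^{(k)}W_{d+2k}(\mathcal O)$.

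The operator $FE$ acts on the $k$-th term of (1) by $[k][\delta+k]$. Call $k$ *linked* if this number vanishes at $t_0$. The Riesz projector of $FE$ for a small circle about $0$ is holomorphic at $t_0$, and it keeps exactly the linked terms of (1). Put
$$\theta_k(t)=h_{\delta+2k}-h_\delta=k\big(t(\delta+k)-1\big).$$
If $k\ge1$ is linked, then $t_0k$ or $t_0(\delta+k)$ is a positive integer. This gives:

**(A3)** If $k\ge1$ is linked, then $\theta_k(t_0)>0$, except when δ is resonant and $k=p-\delta$. That value of $k$ is linked and has $\theta_k(t_0)=0$.

## 3. Contour integrals

### 3.1 The integrals of [KP]

For $\ell=\sum l_j$ let
$$f(x;w)=\prod_{i<j}(x_j-x_i)^{ts_is_j/2}\prod_{r,j}(w_r-x_j)^{-ts_j}\prod_{1\le r<r'\le\ell}(w_{r'}-w_r)^{2t}.$$
Take an anchor $b$, either real with $b<x_1$ or in the lower half-plane. For a symmetric holomorphic function $g(w)$, put
$$I^b[e_{\mathbf l};g]=\frac1{\prod_j[l_j]!}\int f\,g\,dw_1\cdots dw_\ell,$$
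and extend linearly.

The contours are the non-intersecting loops of [KP, §3.3]. There are $l_j$ nested positive loops about $x_j$, based at $b$ and reaching $x_j$ through the lower half-plane. The phase of $f$ is fixed at the point where each variable lies just to the right of its $x_j$: there, every difference is replaced by its absolute value. By definition, $\mathcal F[u]=I^b[u;1]$ when $Eu=0$.

These integrals are holomorphic for $\operatorname{Re}t>0$. To see this, push the $l$ nested loops onto one loop and order the variables along it. This produces the factor $\sum_{\sigma}q^{\pm2\,\mathrm{inv}(\sigma)}=q^{\pm\binom l2}[l]!$, which cancels the denominator.

We use four contour identities from [KP]. Their proofs deform contours and compare phases, so they are unaffected by the symmetric factor $g$. The first three extend analytically to $\operatorname{Re}t>0$ and to complex anchors.

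**(C1)** Adding one variable, on a loop that surrounds a group of consecutive points and all their contours, applies $F$ to those tensor factors [KP, proofs of Lemma 4.3 and Proposition 5.1].

**(C2)** For a polynomial φ [KP, Lemma 4.7],
$$I^b\Big[v;\,f^{-1}\sum_r\partial_{w_r}\big(\varphi(w_r)fg\big)\Big]=(q^{-1}-q)\,I^b\Big[Ev;\,\varphi(b)\,g(b,\cdot)\prod_j(x_j-b)^{-ts_j}\prod_r(w_r-b)^{2t}\Big].$$

**(C3)** If $Ev=0$, then $I^b[v;g]$ does not change as $b$ and the contours move within the domain of $g$. Indeed, translating all contours shows that $\partial_bI^b[v;g]$ is the left side of (C2) with φ = 1.

**(C4)** For small $t>0$, the loops about $x_j$ can be collapsed onto paths from $b$ to $x_j$. This gives the factor $q^{\binom{l_j}2}\prod_{m=1}^{l_j}(q^{d_j-m}-q^{m-d_j})$ [KP, Lemmas 3.5–3.7 and their proofs]. For $n=1$ and real $b$, the result is
$$I^b[e_l;g]=\prod_{m=1}^l(q^{d-m}-q^{m-d})\int_{b<w_1<\dots<w_l<x_1}|f|\,g\,dw.$$

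### 3.2 The exponential deformation

For $\operatorname{Im}\lambda<0$ define
$$G_\lambda[v]=\lim_{b\to-i\infty}I^b\Big[v;\ \exp\Big(\lambda\sum_rw_r-\frac\lambda2\sum_js_jx_j\Big)\Big].$$
The limiting contours can be taken to be $x_j+\gamma(\rho)$, for distinct small radii ρ. Here $\gamma(\rho)$ is the positively oriented boundary of the ρ-neighbourhood of the ray $-i[0,\infty)$. These contours are at positive distance from one another, and the integrand decays exponentially. So $G_\lambda[v]$ is holomorphic in $t$, in λ, and in $x$ near $\mathfrak X$.

For $v\in W_\delta$, changes of variables give
$$PG_\lambda[v]=-\tfrac12(\delta-1)\lambda\,G_\lambda[v],\qquad\lambda\partial_\lambda G_\lambda[v]=(H-\Delta_\delta)G_\lambda[v].\tag{3}$$
Powers of λ are principal, and limits λ → 0 are taken along $-i(0,\infty)$.

Let $D_j^\lambda$ be obtained from $D_j$ by replacing $L^{(j)}_{-1}$ with $\partial_j$, and $L^{(j)}_{-2}$ with $L^{(j)}_{-2}+\lambda^2/(4t)$. Every $L^{(j)}_{-p}$ commutes with $P$, so $D_j^0$ and $D_j$ agree on translation invariant functions.

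**Lemma 1.** $D_j^\lambda G_\lambda[v]=0$ for all $v\in W$ and all $j$.

*Proof.* We use [KP, Lemma 4.9]. For arbitrary real charges $s_a$, with weights $h_{s_a+1}$, the function $\prod_{a<a'}(y_{a'}-y_a)^{ts_as_{a'}/2}$ satisfies the Benoit–Saint-Aubin equation at each point whose charge is a nonnegative integer. This is a polynomial identity in $t$. By translation invariance, we may write $L^{(j)}_{-1}=\partial_j$ in it.

Apply it to the points $x_j$, the points $w_r$ with charge $-2$ and weight $1$, and one more point $R+y$ with charge $\lambda R/t$. Take $t$ and λ real for now. Divide by the appropriate power of $R$ and let $R\to\infty$.

The function converges, with all derivatives, to the integrand of $G_\lambda$ times an exponential in $y$. The extra point has weight asymptotic to $\lambda^2R^2/(4t)$. Its contribution to $L^{(j)}_{-p}$ therefore tends to $\lambda^2/(4t)$ for $p=2$, and to $0$ for $p\ge3$. The limiting identity extends analytically in $t$ and λ.

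The variable $w_r$ contributes $-\partial_{w_r}\circ(w_r-x_j)^{1-p}$ to $L^{(j)}_{-p}$ for $p\ge2$. These total derivatives integrate to zero. ∎

For $n=1$ and $d_1=d$ we have
$$G_\lambda[e_l](0)=c_{d,l}(t)\,\lambda^{l(t(d-l)-1)}.\tag{4}$$
To see this, rotate and rescale the contours so that λ = 1 and the anchor is $-\infty$. For small $t$, apply (C4) and the Laguerre form of Selberg's integral [FW]:
$$\int_{0<y_1<\dots<y_l}\prod_ry_r^{-t(d-1)}e^{-y_r}\prod_{r<r'}(y_{r'}-y_r)^{2t}\,dy=\prod_{m=1}^l\frac{\Gamma(1-(d-m)t)\,\Gamma(mt)}{\Gamma(t)}.$$
The reflection formula gives (4) for small $t$, and analytic continuation gives it for $\operatorname{Re}t>0$.

**Lemma 2.** For $t>0$ and $\lambda\in-i(0,\infty)$, the map $G_\lambda$ is injective on $W$.

*Proof.* Put $\mu_j=s_j-2l_j$. As all gaps $x_{j+1}-x_j$ tend to infinity,
$$G_\lambda[e_{\mathbf l}](x)=e^{-\lambda\mu\cdot x/2}\prod_{i<j}(x_j-x_i)^{t\mu_i\mu_j/2}\,\big(A_{\mathbf l}+o(1)\big),$$
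where $A_{\mathbf l}\ne0$ is a product of the constants (4). This follows by writing $w=x_j+u$ on the contours about $x_j$ and using dominated convergence. For large gaps, the ratios $1+(u-u')/(x_j-x_i)$ have real part at least $1/2$ and modulus at most $1+|u|+|u'|$.

Suppose there is a nontrivial linear relation. Evaluate it at $x=Rx^*+y$, with $x^*\in\mathfrak X$ fixed, and divide by the largest power of $R$ that occurs. Let $R\to\infty$ along a sequence on which the unimodular numbers $e^{-\lambda R\mu\cdot x^*/2}$ converge. We obtain a nontrivial relation among the distinct exponentials $e^{-\lambda\mu\cdot y/2}$, which is impossible. ∎

**Lemma 3.** Let $u(t)\in W_d$ be holomorphic on an open subset of $\{\operatorname{Re}t>0\}$, with $Eu=0$. For $0\le k<d$,
$$G_\lambda[F^{(k)}u]=\lambda^{h_d-h_{d-2k}}\big(c_{d,k}\,\mathcal F[u]+O(\lambda)\big),$$
locally uniformly in $t$ and in complex $x$ near $\mathfrak X$.

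*Proof.* By (C1), the contours are those of $u$, surrounded by $k$ nested contours, with a factor $1/[k]!$. For small λ, place the outer variables $\zeta_a$ on $\gamma(a/|\lambda|)$, for $a=1,\dots,k$.

Freeze the $\zeta_a$. The factor $e^{\lambda\sum w_r}\prod_{a,r}(\zeta_a-w_r)^{2t}$ is symmetric and holomorphic in the inner variables, in the region inside $\gamma(1/|\lambda|)$. By (C3), the inner contours can be replaced by compact contours with a fixed anchor. The factors coupling the inner and outer variables are then
$$\prod_a\zeta_a^{-t(d-1)}\prod_{a,j}(1-x_j/\zeta_a)^{-ts_j}\prod_{a,r}(1-w_r/\zeta_a)^{2t}=\prod_a\zeta_a^{-t(d-1)}\,\big(1+O(\lambda)\big),$$
uniformly, because $|\zeta_a|\ge1/|\lambda|$. Rescale the $\zeta_a$ and use (4), noting that $k(t(d-k)-1)=h_d-h_{d-2k}$. ∎

## 4. Existence and scaling: Theorem 1(a), (b)

**The germ $\Phi_t[v]$ is holomorphic at $t_0$.** It is meromorphic, and it depends only on linked terms of (1). After applying the Riesz projector, we may assume that $v$ is a family with only linked terms. On a small circle about $t_0$, Lemma 3 gives, uniformly,
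$$G_\lambda[v]=\sum_{k\text{ linked}}\lambda^{\theta_k(t)}\big(c_{\delta+2k,k}\,\mathcal F[u_k]+O(\lambda)\big).\tag{5}$$
The left side is holomorphic inside the circle.

Suppose δ is not resonant. By (A3), the right side tends to $\mathcal F[u_0]$ uniformly on the circle. Hence $\mathcal F[u_0]$ has no pole at $t_0$.

Suppose δ is resonant, and put $k=p-\delta$. Choose the circle so small that $|\theta_k|<1/2$ on it. By (A3) and (5), for every integer $m\ge0$,
$$\oint(t-t_0)^m\big(\mathcal F[u_0]+\lambda^{\theta_k(t)}c_{\delta+2k,k}\,\mathcal F[u_k]\big)\,dt\longrightarrow0\qquad(\lambda\to0).$$
Since $\theta_k(t_0)=0$, this residue is a polynomial in $\log\lambda$. It therefore vanishes identically. Its constant term gives $\oint(t-t_0)^m\Phi_t[v]\,dt=0$ for all $m\ge0$, so $\Phi_t[v]$ has no pole.

The limit $t\to t_0$ is locally uniform in complex $x$. The differential equations, which hold for irrational $t$ by [KP], thus pass to the limit, and $\Phi[v]\in\mathcal T_\kappa$. By $\mathcal O$-linearity, $\Phi_t[v(t)]\to\Phi[v(t_0)]$ for every family $v$.

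**The convergent formula.** Let $t(\delta+1)>1$ and put $y_r=1+|w_r|$. On the infinite contours,
$$|f|\le C\prod_ry_r^{-tS}\prod_{r<r'}\max(y_r,y_{r'})^{2t}.\tag{6}$$
On the region $y_1\ge\dots\ge y_\ell$, the exponent of $y_r$ is $-tS+2t(\ell-r)$. The sum of the first $k$ exponents, plus $k$, equals $-\theta_k<0$ for every $k\geq 1$. Hence (6) is integrable, locally uniformly in $t$.

So $G_0[v]$ converges absolutely and equals $\lim_{\lambda\to0}G_\lambda[v]$. For irrational $t$, Lemma 3 identifies this limit with $\mathcal F[u_0]$. By continuity in $t$,
$$\Phi[v]=G_0[v]=\lim_{b\to-i\infty}I^b[v;1]\qquad\text{when }\kappa<4(\delta+1).\tag{7}$$
For the last equality, cut the contours at depth $|b|-1$ and join their ends to $b$ by segments. The bound (6) holds uniformly on these contours. This proves (a).

**Scaling.** The nonresonant case of (b) follows from $\Pi F^{(k)}=0$ for $k\ge1$ and from the homogeneity of $\mathcal F[u_0]$.

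In the resonant case put $k=p-\delta$ and $d=2p-\delta$. Then $d$ is not resonant. Generically,
$$(H-\Delta_\delta)\Phi_t[v]=\theta_k\,c_{d,k}\,\mathcal F[u_k],\qquad\Pi E^{(k)}v=\frac{[p][p+1]\cdots[p+k-1]}{[k]!}\,u_k.$$
Since $1\le k<p$, both $\theta_k$ and the last coefficient have simple zeros at $t_0$. Their ratio has a nonzero limit, which proves (b). ∎

## 5. Completeness: Theorem 1(c)

Let $\delta_0\in\{1,2\}$ satisfy $\delta_0-1\equiv S\pmod 2$, and put $M=\dim W_{\delta_0}=\sum_dm_d$. Let $A=\{a\in\mathbb Z^n:0\le a_j<d_j\}$, so that $|A|=\dim W$.

Fix $x^*\in\mathfrak X$ and write $JZ=(\partial^aZ(x^*))_{a\in A}$. Let $\mathrm{Sol}(t,\lambda)$ be the space of smooth solutions of $D_j^\lambda Z=0$, $j=1,\dots,n$.

**Lemma 4.** For $\operatorname{Re}t>0$ and $\lambda\in\mathbb C$, the map $J:\mathrm{Sol}(t,\lambda)\to\mathbb C^A$ is bijective. The spaces
$$\mathcal N(t,\lambda)=J\{Z\in\mathrm{Sol}(t,\lambda):PZ=-\tfrac12(\delta_0-1)\lambda Z\}$$
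form a holomorphic vector bundle of rank $M$.

*Proof.* The operator $D_j^\lambda$ is $\partial_j^{d_j}$ plus terms of lower total order. By induction on the order, each derivative $\partial^{a'}Z$ of a solution, with $a'\notin A$, is a combination of the $\partial^aZ$ with $a\in A$ and $|a|<|a'|$. Hence $Y=(\partial^aZ)_{a\in A}$ satisfies a linear system
$$\partial_iY=B_i(x,t,\lambda)\,Y,\qquad i=1,\dots,n,\tag{8}$$
with coefficients analytic in $x$ and holomorphic in $(t,\lambda)$. In particular, $J$ is injective.

Given $y\in\mathbb C^A$, integrate (8) from $Y(x^*)=y$ along segments in the convex set $\mathfrak X$. The component $Y_0$ is smooth in $x$ and holomorphic in $(t,\lambda)$. By Lemmas 1 and 2, $J$ is onto for a nonempty open set of parameters. On that set, $D_j^\lambda Y_0=0$ and $JY_0=y$. These identities extend to all parameters, so $J$ is always onto.

The operator $P$ preserves $\mathrm{Sol}(t,\lambda)$. Hence $\mathcal N$ is the kernel of a holomorphic matrix. By (3) and Lemma 2, its dimension is at least $M$ on an open set, and therefore everywhere.

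For the upper bound, grade $\mathbb C^A$ by $|a|$ and define
$$(\Lambda y)_a=\sum_{i:\,a+\epsilon_i\in A}y_{a+\epsilon_i},$$
where the $\epsilon_i$ are the unit vectors. The $a$-th equation defining $\mathcal N$ says that $(\Lambda y)_a$ is a combination of the $y_{a'}$ with $|a'|\le|a|$. So the lowest nonzero homogeneous part of any $y\in\mathcal N$ lies in $\ker\Lambda$. This gives $\dim\mathcal N\le\dim\ker\Lambda$.

Finally, Λ is a sum of single Jordan blocks acting on the factors of $\bigotimes_j\mathbb C^{d_j}$. By the Clebsch–Gordan rule for $\mathfrak{sl}_2$, its kernel has dimension $M$. ∎

At λ = 0, the lemma gives $\dim\mathcal T_\kappa=M$. It remains to prove that the $M$ functions $\Phi[z_{d,i}]$ are independent. Consider the Wronskian
$$\omega(t,\lambda)=\bigwedge_{e_{\mathbf l}\in W_{\delta_0}}JG_\lambda[e_{\mathbf l}].$$
It is a section of the line bundle $\det\mathcal N$ over $\operatorname{Im}\lambda<0$.

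**Step 1: the form of ω.** By (3) and (8), $\lambda\partial_\lambda\omega=\mathsf B\omega$ for a matrix $\mathsf B(t,\lambda)$ that is holomorphic also at λ = 0.

Near $(t_0,0)$, choose a nonvanishing holomorphic section σ of $\det\mathcal N$, and write $\omega=g\sigma$. Where $g\ne0$, the vector $\mathsf B\sigma-\lambda\partial_\lambda\sigma$ is proportional to σ. By the identity theorem it equals $\eta\sigma$, with η holomorphic near $(t_0,0)$.

Thus $\lambda\partial_\lambda g=\eta g$. Integrating, and using Lemma 2 at $t_0$, we get
$$\omega=\lambda^{\alpha(t)}\sigma_1(t,\lambda),\qquad\sigma_1\text{ holomorphic near }(t_0,0),\quad\sigma_1(t_0,0)\ne0,\tag{9}$$
where $\alpha(t)=\eta(t,0)$. Formula (9) determines α uniquely, so α is analytic on all of $(0,\infty)$.

**Step 2: the expansion of ω.** Put $k_d=(d-\delta_0)/2$. By (A1), the vectors $F^{(k_d)}z_{d,i}$ form an $\mathcal O$-basis of $W_{\delta_0}$. Generically, $z_{d,i}-\Pi z_{d,i}$ has only isotypic components of dimension greater than $d$. Replacing each $z_{d,i}$ by $\Pi z_{d,i}$ is therefore a unitriangular change of basis.

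The passage from the $\mathcal F[\Pi z_{d,i}]$ to the $\Phi_t[z_{d,i}]$ is also unitriangular. So Lemma 3 gives, for irrational $t$ near $t_0$,
$$\omega=\lambda^{\alpha_0(t)}\Big(U(t)\bigwedge_{d,i}J\Phi_t[z_{d,i}]+O(\lambda)\Big),\qquad\alpha_0=\sum_dm_d(h_d-h_{\delta_0}),\tag{10}$$
where $U$ is a unit of $\mathcal O$.

**Step 3: $\alpha=\alpha_0$.** Fix a real anchor $b$. By (C4) and dominated convergence,
$$\lim_{t\downarrow0}\,(q-q^{-1})^{-\ell}I^b[e_{\mathbf l};1]=\prod_j\binom{s_j}{l_j}(x_j-b)^{l_j}.$$
These polynomials are linearly independent. Hence $\mathcal F$ is injective on $\ker E$ for all sufficiently small irrational $t$.

For those $t$, the wedge in (10) is nonzero, and comparison with (9) gives $\alpha(t)=\alpha_0(t)$. By analyticity, this holds on all of $(0,\infty)$.

**Conclusion.** For any $t_0>0$, formulas (9) and (10) now give
$$U(t)\bigwedge_{d,i}J\Phi_t[z_{d,i}]=\sigma_1(t,0)$$
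for nearby irrational $t$. By §4, both sides are continuous at $t_0$, and the right side is nonzero there. This proves (c). ∎

## 6. Asymptotics and growth: Theorem 1(d), (e)

**Proof of (d).** The isomorphism $N_e/N_{e+2}\cong V_e$ is (2) for two factors. Under either hypothesis, $e$ is not resonant. By (b) and (c) for two points, $\Phi[z]$ is nonzero, homogeneous and translation invariant. Hence $B\neq0$.

Put $\varepsilon=x_{j+1}-x_j$. We first need the asymptotics of [KP] uniformly in complex $t$. Let τ be a generic highest weight vector of dimension $e'$ in the two factors, and let ι replace $e_l\in V_{e'}$ by $F^{(l)}\tau$. Then
$$I^b[\iota y;1]=\varepsilon^{h_{e'}-h_{d_j}-h_{d_{j+1}}}\big(\mathcal F[\tau](0,1)\,I^b[y;1](\dots,\xi,\dots)+o(1)\big),\tag{11}$$
uniformly on a small circle about $t_0$.

Indeed, by (C1), the contours of $F^{(l)}\tau$ are those of τ surrounded by $l$ loops. Freeze all variables other than those of τ. By (C3), the contours of τ may be anchored at $x_j-\varepsilon$ and shrunk to size $O(\varepsilon)$. The other contours stay away from ξ. Substituting $w=x_j+\varepsilon w'$ gives (11).

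Now lift $v$ to a family whose components in the two factors have dimensions $e'=e+2k\ge e$. If $\kappa<4(e+1)$, then $h_{e'}-h_e=k(t_0(e+k)-1)>0$ at $t_0$ for all $k\ge1$.

Under the second hypothesis, apply to the lift the Riesz projector of the Casimir operator $FE+(qK+q^{-1}K^{-1})/(q-q^{-1})^2$ of the two factors. Its eigenvalues on $V_{e'}$ and $V_e$ differ by $[k][e+k]$. By (A3), we again have $h_{e'}>h_e$ for all remaining $e'>e$.

The component with $e'=e$ is $\iota\hat v$, with $\tau=\Pi z$. The maps ι commute with the quantum group, so they respect (1). By (11),
$$\varepsilon^{h_{d_j}+h_{d_{j+1}}-h_e}\,\Phi_t[v]-\Phi_t[z](0,1)\,\Phi_t[\hat v]\longrightarrow0$$
uniformly on the circle. The left side is holomorphic inside the circle, so the maximum principle gives the limit at $t_0$. ∎

**Proof of (e).** At λ = 0, the coefficient of $\partial^aZ$ in the reduction of $\partial^{a'}Z$ is a homogeneous polynomial of degree $|a'|-|a|$ in the $(x_i-x_k)^{-1}$. Hence $\Psi=\sum_{a\in A}r^{|a|}|\partial^aZ|$ satisfies $|d\Psi|\le C\Psi\,|dx|/r$ along any smooth path.

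Translate so that $x_1=0$, and put $L=x_n$. Move along $x+\rho\,(0,1,\dots,n-1)$ for $0\le\rho\le L$, and then dilate continuously by the factor $1/L$. The endpoint lies in a fixed compact subset of $\mathfrak X$. Along this path,
$$\int\frac{|dx|}r\le C\big(\log(1+L/r(x))+|\log L|\big).$$
Grönwall's inequality finishes the proof. ∎

## 7. Möbius covariance: Theorem 2

By Theorem 1(b) and (c), the generalized eigenspace $\mathcal T'$ of $H$ on $\mathcal T_\kappa$ for the eigenvalue $\Delta_1$ has as a basis the $\Phi[z_{d,i}]$ with $h_d=0$. This condition means $d=1$ or $d=\kappa/2-1$. Clearly $\mathcal M_\kappa\subset\mathcal T'$.

**Case 1.** Only odd $d$ occur, so only $d=1$ contributes, and it is not resonant. Thus $\mathcal T'=\Phi(C_1)$. These functions are limits of the covariant functions $\mathcal F[u_0]$ of [KP], so they are covariant.

For the other cases we compute the action of $Q$.

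**Lemma 5.** If $\kappa=2(\delta+1)$ with $\delta\ge2$, and $v\in W_\delta$, then
$$Q\Phi[v]=(q-q^{-1})\,\Phi[Ev],\qquad q-q^{-1}\neq0.$$

*Proof.* Logarithmic differentiation gives
$$Qf+\sum_r\partial_{w_r}(w_r^2f)=\Big(\frac{t(\delta+1)}2-1\Big)\Big(\sum_js_jx_j-2\sum_rw_r\Big)f=0.$$
By (C2),
$$QI^b[v;1]=(q-q^{-1})\,I^b\Big[Ev;\ \prod_j(1-x_j/b)^{-ts_j}\prod_r(1-w_r/b)^{2t}\Big],$$
because the total power of $-b$ is $2-tS+2t(\ell-1)=0$.

As $b\to-i\infty$, the inserted factor stays bounded on the truncated contours and tends to 1 pointwise. Apply (6) and (7) to both $v$ and $Ev$. Finally, $0<t<1$, so $q\ne\pm1$. ∎

**Case 3.** Only even $d$ occur. So $\mathcal T'=0$ unless $\delta=\kappa/2-1$ is a positive even integer. In that case nothing is resonant, and $\mathcal T'=\Phi(C_\delta)$ consists of homogeneous functions. Since Φ is injective on $C_{\delta+2}$, Lemma 5 shows that $E$ descends to $C_\delta\to C_{\delta+2}$. It also identifies the kernel of this map with $\mathcal M_\kappa$.

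**Case 2.** Let $\kappa=4p$ with $p\ge2$. At $t_0=1/p$, the number $[m]$ has a simple zero if $p\mid m$, and is nonzero otherwise ($m\geq1$). In particular, ${N\brack p}\ne0$ at $t_0$ for all $N\ge p$.

*Reduction to two components.* By (2), the map
$$E^{(p)}:W^{\ge2p+1}\cap W_1(\mathcal O)\longrightarrow W_{2p+1}(\mathcal O)$$
is triangular, with diagonal entries ${k+p\brack p}$ for $k\ge p$. It is therefore an isomorphism.

So the kernel of $E^{(p)}$ on $W_1(\mathcal O)$ is a complement of $W^{\ge2p+1}\cap W_1(\mathcal O)$, and it specializes to the kernel at $t_0$. It consists of the families having only terms $k<p$ in (1).

Among these values of $k$, the linked ones are $0$ and $p-1$. The Riesz projector of $FE$ therefore cuts out a direct summand $\mathcal Y$ of rank $m_1+m_{2p-1}$. It consists of the families
$$y=u_0+F^{(p-1)}u,\qquad Eu_0=Eu=0,$$
where $u_0$ and $u$ may have poles. We have $\mathrm{Inv}\subset\mathcal Y(t_0)$, because invariant vectors are killed by $E^{(p)}$ and by $FE$.

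The map $\Phi_t$ kills the complementary summands, so $\Phi(\mathcal Y(t_0))=\Phi(W_1)$. Write $c=c_{2p-1,p-1}$. This image contains the $\Phi[z_{1,i}]$, and also $\Phi[F^{(p-1)}z_{2p-1,i}]=c\,\Phi[z_{2p-1,i}]$. By a dimension count, $\Phi:\mathcal Y(t_0)\to\mathcal T'$ is an isomorphism.

For $y\in\mathcal Y$ we have $\Phi_t[y]=\mathcal F[u_0]+c\,\mathcal F[u]$. Put
$$\chi={2p-2\brack p-1},\qquad y^+=E^{(p-1)}y=\chi u.$$
The function χ has a simple zero at $t_0$. It remains to show that $y(t_0)\in\mathrm{Inv}$ if and only if $\Phi[y(t_0)]\in\mathcal M_\kappa$.

*Invariant vectors give covariant functions.* If $y(t_0)\in\mathrm{Inv}$, then $y^+(t_0)=0$. So $u$, and hence $u_0$, is holomorphic. At $t_0$, the function $\mathcal F[u_0]$ is covariant by continuity. The function $\mathcal F[u]$ has degree $\Delta_{2p-1}=\Delta_1$ there, and $Q$ kills it by Lemma 5. Thus $\Phi[y(t_0)]\in\mathcal M_\kappa$.

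*Covariant functions come from invariant vectors.* Suppose that $\Phi[y(t_0)]\in\mathcal M_\kappa$. By homogeneity and Theorem 1(b) and (c), the class of $y^+(t_0)$ in $C_{2p-1}$ vanishes. By (A2), $u=\Pi z$ for some family $z$ in $W_{2p-1}$.

Then $\mathcal F[u_0]=\Phi_t[y]-c\,\Phi_t[z]$ is holomorphic at $t_0$, and its value there is covariant by continuity. Hence $\Phi[z(t_0)]$ is covariant. By Lemma 5, the class of $Ez(t_0)$ in $C_{2p+1}$ vanishes.

Write (1) for $z$ as $z=u+Fu'+\cdots$. Then $\Pi Ez=[2p]u'$. By (A2) again, $u'=\Pi z'$ for some family $z'$. It follows that
$$y^+-\chi\,(z-Fz')\in W^{\ge2p+3}.$$
So $y^+(t_0)$ lies in a module filtered by the $V_d$ with $d=2p-1+2k$, $k\ge2$. It has weight $2p-2$ and is killed by $E$ and $E^{(p)}$.

In such a $V_d$, this weight space is spanned by $e_k$. The vector $Ee_k=[2p-1+k]e_{k-1}$ is nonzero unless $k\equiv1\pmod p$. In the latter case $k>p$, and then $E^{(p)}e_k\ne0$. Therefore $y^+(t_0)=0$, and $u$ is holomorphic.

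For $1\le m<p$ we now have
$$E^{(m)}y={p-1+m\brack m}F^{(p-1-m)}u,$$
which vanishes at $t_0$. For $m\ge p$, $E^{(m)}y$ vanishes identically. Thus $y(t_0)\in\mathrm{Inv}$.

*The dimension when all $d_j\le p$.* Give $V_d$ the diagonal bilinear form with $(e_0,e_0)=1$ for which $E$ and $KF$ are adjoint. Then $(e_l,e_l)$ is a power of $q$ times ${d-1\brack l}$, which is nonzero for $d\le p$.

The operators $E$ and $KF$ have coproducts of the same form, so they are also adjoint for the nondegenerate product form on $W$. Hence Inv is the orthogonal complement of $\sum_{k\geq1}F^{(k)}W_{1+2k}$ in $W_1$. Its dimension is $\dim C_1=m_1$. ∎
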